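# Ergodicity of the Nosé–Hoover thermostat for a class of 1 degree-of-freedom hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a sufficient condition for the unmodified Nosé–Hoover thermostat of a particle in a box to be ergodic for the Gibbs–Boltzmann measure. For every temperature and coupling, the condition holds on a non-empty $C^2$-open set of potentials. It also holds for $V=\ln\cos q$ on an open set of temperatures and thermostat masses. In each case the collision map is Bernoulli and has non-zero Lyapunov exponents. The non-ergodicity theorems of Legoll, Luskin & Moeckel and of Butler are therefore not a consequence of low dimension alone.

## 1. Introduction

The thermostat of Nosé [17] and Hoover [8] is meant to produce canonical averages from a single deterministic orbit. For the hamiltonian $H=\frac12p^2+V(q)$, it is the system

$$\frac{dq}{d\tau}=p,\qquad \frac{dp}{d\tau}=-V'(q)-\varepsilon\xi p,\qquad \frac{d\xi}{d\tau}=\varepsilon(p^2-T),\tag{1}$$

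where $T$ is the temperature and $M=\varepsilon^{-2}$ is the thermostat mass. It preserves the measure

$$d\mu=Z^{-1}e^{-G/T}\,dq\,dp\,d\xi,\qquad G=H+\tfrac12\xi^2,$$

whose marginal on $(q,p)$ is the Gibbs–Boltzmann measure. The method does what it is meant to do if $\mu$ is ergodic.

The known theorems say that it is not. Legoll, Luskin & Moeckel [13, 14] find invariant tori for the weakly coupled harmonic oscillator. Butler does the same for all well-behaved, real-analytic hamiltonians with 1 degree of freedom [2], and for typical integrable hamiltonians with more [4]. It is pointed out in [14] that ergodicity had not been proven for the Nosé–Hoover dynamics, or for any other deterministic method in common use. The search for an ergodic single thermostat has proceeded by changing the equations and testing the result numerically [9, 10, 19].

This paper leaves the equations alone and confines the particle to an interval, the *box*. At the walls, $p$ changes sign while $q$ and $\xi$ are unchanged. The *collision map* sends each collision with a wall to the next. Say that the system is *hyperbolic and ergodic* if its flow is ergodic for $\mu$, with positive entropy, and its collision map is Bernoulli, with non-zero Lyapunov exponents.

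**Theorem 1.1.** *There is an $\alpha_0<\pi/2$ such that the following hold for all $\alpha\in(\alpha_0,\pi/2)$.*

1. *For all $\varepsilon,T>0$, the system (1) with $V(q)=T\ln\cos(\varepsilon q)$ in the box $|\varepsilon q|\le\alpha$ is hyperbolic and ergodic.*
2. *Give the smooth potentials on this box the $C^2$ topology. Then this $V$ lies in the closure of an open set of potentials for which (1) is hyperbolic and ergodic. For each potential in that set, the property survives small changes of $\varepsilon$ and $T$. The set contains polynomials.*
3. *There is a $\delta>0$ such that the system (1) with $V(q)=\ln\cos q$ in the box $|q|\le\alpha$ is hyperbolic and ergodic whenever $1\le T\le M\le1+\delta$.*

For these systems, the time average of an integrable function of $(q,p)$ equals its canonical average along almost every orbit. I know of no earlier proof that (1) is ergodic for a hamiltonian $\frac12p^2+V(q)$. The walls can be exchanged for a corner in the potential.

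**Corollary 1.1.** *Identify the two ends of the box in Theorem 1.1(1), so that $V$ is a continuous potential on a circle. Then the flow of (1) is ergodic for $\mu$.*

There is no conflict with [2], where the hamiltonian is fixed and $\varepsilon$ tends to $0$. Here $\varepsilon$ is arbitrary, but the box has length close to $\pi/\varepsilon$. The theorem does not address smooth potentials without walls, and mixing is claimed only for the collision map.

The proof has three steps. First, the system is rewritten as a billiard in a wide wedge, with gravitational potential close to $\ln y$. Second, a quadratic form is found on the solutions of its Jacobi equation. The form increases except when the particle crosses the middle of the box, and the central estimate (Lemma 4.1) shows that each such loss is recovered on the adjacent flights. Third, stable curves are shown never to be cut by singularities, so that Hopf's argument applies at every point.

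Several of the ideas have earlier sources. Butler [3] treats $q$ as a polar angle, which turns Nosé's hamiltonian into a planar system with a logarithmic potential. The wedge billiard in a *uniform* field was introduced by Lehtihet & Miller [15]. For wide wedges, Wojtkowski [20] proved its hyperbolicity and Chernov [5] its ergodicity. Wojtkowski's work on falling balls in a concave potential [21] suggested looking for a monotone form in the present problem. For the general method of such forms, see [16]. The way long stable curves are obtained follows Burns & Gerber [1] and Katok [11].

The paper is arranged as follows. §2 defines the class of potentials. §3 derives the planar form and the Jacobi equation, and checks that Pesin theory applies. §4 proves ergodicity for this class. §5 deduces Theorem 1.1 and its corollary.

## 2. Thermostats in a Box

Passing to the variables $\varepsilon q$, $p/\sqrt T$, $\xi/\sqrt T$ and $\varepsilon\sqrt T\,\tau$ transforms (1) into the same system with

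$$\varepsilon=T=1\quad\text{and potential}\quad q\mapsto V(q/\varepsilon)/T.\tag{2}$$

This normalization is in force until §5.

**Definition 2.1.** Let $\kappa>0$ and $0<\alpha_\pm<\pi/2$, and put $\kappa_\pm=\cot\alpha_\pm$. A smooth potential $V$ on $[-\alpha_-,\alpha_+]$ is *$\kappa$-admissible* if $|\kappa_\pm-\kappa|\le\kappa^2$ and the function $\psi=e^V$ satisfies

$$\psi(0)=1,\qquad\psi'(0)=0,\qquad-\kappa^3\le\psi''+\psi\le0 .$$

Throughout, $V$ is $\kappa$-admissible and $\kappa$ is smaller than a suitable absolute constant. The constants implied by $O(\cdot)$ are absolute. The letter $K$ denotes a large constant that may depend on $V$ and may change from line to line. Admissibility gives

$$\psi=\cos q+O(\kappa^3),\qquad\psi'=-\sin q+O(\kappa^3).$$

In particular, the force at each wall points out of the box.

Remove from the phase space the two lines on which the particle is at a wall with $p=0$. A *flight* is a maximal piece of an orbit without collisions. No flight can arrive at a wall with $p=0$, because of the direction of the force.

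**Lemma 2.1.** *The flow is complete.*

*Proof.* Since $dG/d\tau=-\xi$, both $p$ and $\xi$ are bounded on bounded time intervals. Suppose that collisions accumulate in finite time. Eventually they all occur at one wall, and $q$ stays so close to it that $E=H-V(\text{wall})\ge p^2/2$. Then $|dE/d\tau|\le2|\xi|E$, so the speed at these collisions is bounded away from $0$. But each flight reverses the sign of $p$ with bounded acceleration, so the flight times are bounded away from $0$. This is a contradiction. ∎

Let $\Sigma$ be the set of states just after a collision. It consists of two open half-planes, one for each wall. Let $S\subset\Sigma$ be the closed set of states whose flight never ends. The collision map $F:\Sigma\setminus S\to\Sigma$ is smooth and preserves the finite measure $|p|e^{-G}\,dp\,d\xi$. The system is reversible under $(p,\xi,\tau)\mapsto(-p,-\xi,-\tau)$.

## 3. Preliminary Materials

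### 3.1. The planar form

Put $s=e^{-G}$, so that $ds/d\tau=\xi s$. Define

$$(x,y)=s(\sin q,\cos q),\qquad dt=s\,d\tau,\qquad \varphi(x,y)=s\,\psi(q).$$

A dot denotes $d/dt$. The velocity is

$$(u,v)=(\dot x,\dot y)=\xi(\sin q,\cos q)+p(\cos q,-\sin q),$$

and (1) becomes

$$(\dot u,\dot v)=-\nabla\ln\varphi,\qquad \varphi=e^{-(u^2+v^2)/2}.$$

The motion takes place in the wedge $y\ge mx$, where $m=\kappa_+$ for $x>0$ and $m=-\kappa_-$ for $x<0$. At a collision, $l=u+mv$ is unchanged and $n=v-mu$ changes sign from negative to positive. So $v$ increases at collisions.

Let $r=x/y=\tan q$, $\nu=\varphi_x/\varphi_y$ and $h=1+\nu r$. The last two are functions of $q$, or equivalently of $r$. We have

$$\nabla\varphi=\psi\,(\sin q,\cos q)+\psi'\,(\cos q,-\sin q)=(0,1)+O(\kappa^3),$$

and $\nu_q=\psi(\psi''+\psi)/\varphi_y^2$. Hence

$$\nu(0)=0,\qquad-2\kappa^3\le\nu_q\le0,\qquad\nu=O(\kappa^3),\qquad h=1+O(\kappa^2).$$

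Euler's identity gives $\varphi=\varphi_y\,yh$. Thus $\dot v=-1/(yh)<0$, and along a flight

$$\frac{dt}{dv}=-yh,\qquad\frac{du}{dv}=\nu,\qquad\frac{dr}{dv}=-h(u-rv),\qquad\frac{d\ln y}{dv}=-hv.\tag{3}$$

The angular momentum $P=yu-xv=s^2\dot q=sp$ satisfies $\dot P=(r-\nu)/h$. Consequently $u$ and $P$ are non-decreasing where $x>0$, and non-increasing where $x<0$.

A *crossing* is a moment at which $x=0$. The orbit $q\equiv p\equiv0$ has no collisions and will be ignored. On any other orbit, each flight has at most one crossing, by the monotonicity of $u$.

**Lemma 3.1.**

1. *$P$ is bounded, and $\int y\,|dv|\le K$ on every flight.*
2. *Almost every flight ends. If $z_j\notin S$ and $z_j\to z\in S$, then the velocity at $Fz_j$ tends to infinity.*
3. *Every orbit meets the set $\{|v|<\kappa\}$.*

*Proof.* Part 1 follows from $|P|=|p|e^{-G}$ and $y\le2e^{-v^2/2}$.

In flight, $dv/d\tau=-s/(yh)\le-\frac12$. So $v\to-\infty$ on a flight that never ends, and by Poincaré recurrence such flights form a null set. A nearby flight follows it until $v$ is very negative, and $v$ then continues to decrease until the collision. This proves part 2.

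The function $v$ jumps only upwards. So an orbit that avoids $\{|v|<\kappa\}$ has $v\ge\kappa$ for all large $\tau$, possibly after reversing time. Then $d\ln y/d\tau=sv/y\ge\kappa$, although $y$ is bounded. This proves part 3. ∎

### 3.2. The Jacobi equation

Use $(r,u,v)$ as coordinates on the phase space. For a tangent vector $(\delta r,\delta u,\delta v)$, put

$$\sigma_0=\delta u-\nu\,\delta v,\qquad\eta_0=\frac yh\,\delta r+P\,\delta v .$$

By (3), these are coordinates on the tangent space modulo the flow direction. For $x\neq0$, define

$$\sigma=\frac{\sigma_0}{1-m\nu},\qquad\eta=(1-m\nu)\eta_0-mP\sigma_0,\qquad Q=\sigma\eta .$$

Time reversal changes the sign of $\sigma$ and preserves $\eta$.

Define three non-negative measures along an orbit:

- $dJ=(1-m\nu)(y-mx)\,|dv|$ in flight.
- $dC=|\nu_q|\,s^{-2}(1-m\nu)^{-2}\,dt$ in flight. In addition, $C$ has an atom of mass $2|\chi|/((1+m^2)|P|)$ at each collision, where $\chi=(m+\nu)/(1-m\nu)$.
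- $D$ has an atom of mass $(\kappa_++\kappa_-)|P|$ at each crossing, and no other mass.

**Lemma 3.2.** *A vector transported by the linearized flow satisfies*

$$d\sigma=\eta\,dC,\qquad d\eta=\sigma\,(dJ-dD),\qquad dQ=\eta^2\,dC+\sigma^2\,(dJ-dD).\tag{4}$$

*Proof.* In flight, represent the vector by a variation at fixed $v$, so that $\sigma_0=\delta u$ and $\eta_0=y\,\delta r/h$. Linearizing (3) gives

$$\frac{d\,\delta u}{dv}=\nu_r\,\delta r,\qquad\frac d{dv}\Big(\frac{\delta r}h\Big)=-\delta u+v\,\delta r .$$

Since $dy/dv=-hvy$, it follows that

$$\dot\sigma_0=-\nu_r\,\eta_0/y^2,\qquad\dot\eta_0=\sigma_0/h .$$

Now use $\dot\nu=\nu_rP/y^2$ and $\dot P=(r-\nu)/h$ to get

$$\dot\sigma=-\frac{\nu_r\,\eta}{y^2(1-m\nu)^2},\qquad\dot\eta=\frac{(1-mr)(1-m\nu)}h\,\sigma .$$

As $\nu_r/y^2=\nu_q/s^2$, these are the first two equations of (4).

At a crossing, $\nu=0$, and $m$ jumps by $(\kappa_++\kappa_-)\operatorname{sign}P$. So $\sigma$ is continuous and $\eta$ jumps by $-(\kappa_++\kappa_-)|P|\sigma$.

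At a collision, represent the vector by a variation with $\delta r=0$. Then

$$\eta=P\,\delta n,\qquad\sigma=\frac{\delta l-\chi\,\delta n}{1+m^2},\qquad P=-\frac{yn}m.\tag{5}$$

Both $P$ and $\delta n$ change sign, so $\eta$ is continuous. Since $\chi$ has the sign of $m$ and the outgoing $n$ is positive, $\sigma$ jumps by $2|\chi|\eta/((1+m^2)|P|)$.

The atoms of $C$ and $D$ occur at different times, so the third equation follows from the first two. ∎

Write $\sigma_\mp$ for the values of $\sigma$ just before and just after a collision. By (5),

$$|\delta l|+|\delta n|\le K(|\sigma_-|+|\sigma_+|).\tag{6}$$

### 3.3. Pesin theory

In the coordinates $\big(e^{-H},\int_{-\infty}^\xi e^{-a^2/2}\,da\big)$, the set $\Sigma$ consists of two bounded open rectangles and $F$ preserves area.

The theory of Katok & Strelcyn [12] will be used in the following form (see also [7]). Suppose there is a closed set $A\supset\partial\Sigma$ such that

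- $F$ is smooth off $A$;
- the $\delta$-neighbourhood of $A$ has area at most $K\delta^{1/K}$;
- the first two derivatives of $F$ at $z$ are bounded by $K\operatorname{dist}(z,A)^{-K}$.

Suppose that the same holds for $F^{-1}$ and the complement of $F(\Sigma\setminus A)$. Then Lyapunov exponents exist almost everywhere. If they are non-zero, the following statements and their unstable counterparts hold.

- **(P1)** Almost every $z$ lies inside a smooth local stable manifold $W^s(z)$, which depends measurably on $z$. All forward iterates are defined on $W^s(z)$ and contract its tangent vectors exponentially. Also, $F^jW^s(z)\subset W^s(F^jz)$ for large $j$.
- **(P2)** These manifolds are absolutely continuous. That is, their holonomy between transversals is non-singular, and a null set meets almost every one of them in a set of zero length.
- **(P3)** If every power of $F$ is ergodic, then $F$ is Bernoulli ([12, Part II, Theorem 13.1] and [6, 18]).

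**Lemma 3.3.** *Such a set $A$ exists.*

*Proof.* Let $d(z)=\min\{1,\operatorname{dist}(z,\partial\Sigma)\}$, and put $\Delta=d(z)\,d(Fz)$ for $z\notin S$. At the point $z$, both $|p|$ and $e^{-(p^2+\xi^2)/2}$ are at least $d(z)^2/K$. Along the flight from $z$, $v$ is monotone and $|du|\le|dv|$. Hence $1+|u|+|v|\le R$ on this flight, where $R^2=K(1+\ln(1/\Delta))$.

Apply Gronwall's inequality to the equations for $(u,r)$ in (3). It bounds the first two derivatives of their solution, with respect to $v$ and the initial data, by $e^{KR^2}$. At the end of the flight, $|dr/dv|=h|P|/y\ge|p|/2$. The implicit function theorem therefore gives

$$\|DF(z)\|+\|D^2F(z)\|\le K\Delta^{-K}.\tag{7}$$

After $K$ is enlarged, $F$ is defined and obeys this bound on the whole disc about $z$ of radius $\Delta^K/K$. Indeed, along a radius of the disc, (7) keeps the image within $d(Fz)/2$ of $Fz$ for as long as $F$ is defined. By Lemma 3.1(2), the radius then cannot reach $S$.

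Let $\varrho(z)$ be the supremum of those $\varrho\le1$ such that $F^{\pm1}$ are defined on the disc $B(z,\varrho)\subset\Sigma$ and have first two derivatives at most $1/\varrho$ there. Put $\varrho(z)=0$ if there are none. This function is $1$-Lipschitz. By the previous paragraph and reversibility,

$$\varrho(z)\ge\big(d(F^{-1}z)\,d(z)\,d(Fz)\big)^K/K .$$

As $F$ preserves area, $\{\varrho<\delta\}$ has area at most $K\delta^{1/K}$.

Choose a maximal family of disjoint discs $B(z_i,\varrho(z_i)/4)$, and let $A_0=\{\varrho=0\}\cup\{z_i\}$. This set is closed. Maximality gives $\operatorname{dist}(z,A_0)\le\varrho(z)$, and hence the required bounds on derivatives.

At most $K/\delta$ centres have $\varrho(z_i)\ge\sqrt\delta$, and their $\delta$-neighbourhoods have total area at most $K\delta$. The rest of the $\delta$-neighbourhood of $A_0$ lies in $\{\varrho\le2\sqrt\delta\}$. So $A_0$ satisfies the area bound. The sets $F^{\pm1}A_0$ do too, because $F^{\pm1}$ map a $\delta$-disc centred in $\{\varrho\ge2\sqrt\delta\}$ into a $\sqrt\delta$-disc. Take $A=A_0\cup F^{-1}A_0$. The complement of $F(\Sigma\setminus A)$ is then $A_0\cup FA_0$. ∎

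## 4. Ergodicity

### 4.1. Monotonicity

By (4), $Q$ decreases only at crossings. To compensate for these losses, orbits are cut into blocks.

Fix $c$ with $|c|<\kappa$, and let $\Pi$ be the set of states in flight with $v=c$ and $x\ne0$. The *block* of a collision consists of

- the part of the preceding flight on which $v\le c$;
- the collision itself; and
- the part of the following flight on which $v\ge c$.

Either part may be empty. An orbit segment that begins and ends in $\Pi$ is a concatenation of finitely many blocks, and only these blocks will be considered. A crossing at the common endpoint of two blocks is assigned to one of them.

**Lemma 4.1.** *If a block contains a crossing, then it has a subinterval $I$ that contains all its crossings and satisfies*

$$J(I)\ge\tfrac{11}{10}\,D(I),\qquad D(I)\,C(I)=O(\kappa^2).$$

*Proof.* There is at most one crossing on each side of the collision. After reversing time and reflecting in $x=0$ if necessary, the crossing with the larger $|P|$ precedes the collision and has $u>0$. Let it occur at $t=0$, and mark the data there with the subscript $0$. Then $v_0\le\kappa$. Let $I$ run from this crossing to the end of the block.

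The collision is with the right wall, whose slope is $k=\kappa_+$. Mark its incoming data with the subscript $1$, and put

$$w=ku_1>0,\qquad b=-v_1\ge-\kappa,\qquad\rho=b+w=-n_1>0 .$$

Both $u$ and $P$ are non-decreasing on $[0,t_1]$, and $P_1=y_1\rho/k$. So the mass $D_0$ of the atom at $t=0$ satisfies

$$D_0\le(2+O(\kappa))\min\{wy_0,\ \rho y_1\},\qquad D(I)\le2D_0.\tag{8}$$

The outgoing velocity is

$$u_+=u_1-\frac{2k\rho}{1+k^2},\qquad v_+=\rho+w+O(\kappa^2\rho).\tag{9}$$

*Case 1: $\rho\ge6$.* Follow the next flight while $v$ decreases from $v_+$ to $v_+-\rho/2$. By (3), $u$ changes by $O(\kappa^3\rho)$. By (9) and $w\le\rho+\kappa$, on this stretch

$$\rho/3\le v\le3\rho,\qquad v-\kappa_+u\ge\rho/3,\qquad v+\kappa_-u\ge\rho/3 .$$

So the particle recedes from both walls and the stretch lies in $I$. Moreover, $y-mx\ge(y-y_1)/9$ on it.

Once $v$ has decreased by $\rho/4$, (3) gives $y\ge y_1e^{\rho^2/6}\ge400y_1$. The remainder of the stretch therefore contributes at least $10\rho y_1$ to $J(I)$. By (8), $D(I)\le(4+O(\kappa))\rho y_1$, which proves the first inequality in this case.

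*Case 2: $\rho\le6$.* Now $|v|\le14$ on $I$. Put $Y=y_1e^{b^2/2}$. By (3), $y=(1+O(\kappa^2))Ye^{-v^2/2}$ on $[0,t_1]$. Hence

$$y_0\le(1+O(\kappa^2))Y,\qquad t_1\le(1+O(\kappa^2))Y(b+\kappa).$$

Since $y_1=kx_1\le wt_1$ and $w\le7$, it follows that

$$wb\ge e^{-b^2/2}-O(\kappa).$$

In particular, $b$ and $w$ are bounded below by an absolute positive constant, and $w\ge1/b-b/2-O(\kappa)$. Put $a=2\rho-w/2$. Then

$$\rho\ge\frac b2+\frac1b-O(\kappa)\ge\sqrt2-O(\kappa),\qquad a\ge\frac{5b}4+\frac3{2b}-O(\kappa)\ge\sqrt{\tfrac{15}2}-O(\kappa).\tag{10}$$

After the collision, $ku=w+O(\kappa^2)>0$ throughout the block. So there is no second crossing, and

$$D(I)\le(2+O(\kappa))\,wY.\tag{11}$$

The quantity $n=v-ku$ is the derivative of $y-kx$. It decreases from $\rho$ and reaches $0$ when $v=w+O(\kappa^2)>c$, so this happens inside $I$. On this stretch, $dJ=(y-kx)\,|dn|$, and integration by parts gives $\int dJ=\int n^2\,dt$. By (3) and (9),

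$$dt=(1+O(\kappa^2))\,y\,|dn|,\qquad y=(1+O(\kappa^2))\,Ye^{2w\rho-(w+n)^2/2}.$$

Therefore

$$J(I)\ge(1-O(\kappa))\,Y\int_0^\rho n^2e^{w(a-n)}e^{-n^2/2}\,dn .$$

Apply the inequalities $e^{\zeta}\ge e\zeta$ and $e^{1-n^2/2}\ge2-n^2/2$, together with (10):

$$\frac{J(I)}{wY}\ge\int_0^{\sqrt2}n^2\Big(2-\frac{n^2}2\Big)\Big(\sqrt{\tfrac{15}2}-n\Big)dn-O(\kappa)=\frac{14}{\sqrt{15}}-\frac43-O(\kappa)>\frac94 .$$

With (11), this proves the first inequality in this case too.

*The bound on $C(I)$.* In flight, $dC\le3\kappa^3\,dt/s^2$. Before the collision, $dt/s^2=dq/P\le dq/P_0$, so this part contributes $O(\kappa^3/P_0)$. The collision contributes $O(\kappa/P_1)$.

In both cases $v_+\ge\max\{1,\rho/2\}$. After the collision, (3) gives $y\ge\frac12y_1e^{(v_+^2-v^2)/4}$ on $I$. On this last part, therefore,

$$\int\frac{dt}{s^2}\le\frac4{y_1}\int_{-\kappa}^{v_+}e^{-(v_+^2-v^2)/4}\,dv=O\Big(\frac1{y_1v_+}\Big)=O\Big(\frac1{\kappa P_1}\Big).$$

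Since $P_1\ge P_0$, we obtain $C(I)=O(\kappa/P_0)$. Finally, $D(I)=O(\kappa P_0)$. ∎

**Lemma 4.2.** *On every block, each solution of (4) has the following properties.*

1. *The total change in $Q$ is at least $\frac1{22}\int(\sigma^2\,dJ+\eta^2\,dC)$.*
2. *If $Q\le0$ at the end of the block, then $|\sigma(t')|\le2|\sigma(t)|$ whenever $t\le t'$.*

*Proof.* The measure $D$ vanishes outside the interval $I$ of Lemma 4.1, which is taken to be empty if there is no crossing. So it suffices to prove part 1 on $I$. By (4) and the Cauchy–Schwarz inequality,

$$\max_I\sigma^2\le\tfrac{21}{20}\min_I\sigma^2+21\,C(I)\int_I\eta^2\,dC .$$

Multiply by $D(I)$ and apply Lemma 4.1:

$$\int_I\sigma^2\,dD\le\tfrac{21}{22}\int_I\sigma^2\,dJ+O(\kappa^2)\int_I\eta^2\,dC .$$

Part 1 now follows from (4).

For part 2, reverse time. The claim becomes: if $Q\ge0$ at the start, then $|\sigma(t)|\le2|\sigma(t')|$ for $t\le t'$. Before $I$ we have $Q\ge0$, and by the estimate just proven the same holds after $I$. So $|\sigma|$ is non-decreasing on both of those stretches.

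On $I$, we may assume that $\sigma,\eta\ge0$ initially. Let $\sigma^*(t)$ be the maximum of $\sigma$ on $I$ up to time $t$. As long as $\sigma\ge0$, (4) gives $\eta\ge-D(I)\,\sigma^*$, and hence

$$\sigma\ge\big(1-D(I)C(I)\big)\sigma^*\ge\tfrac12\sigma^* .$$

So $\sigma$ never becomes negative, and the claim follows. ∎

### 4.2. Stable arcs

Let $z_0$ be any point of $\Sigma$. By Lemma 3.1(3), its orbit meets $\Pi$ for a suitable $c$. Let $U$ be a small open disc in $\Pi$ about such a point, with closure in $\Pi$. The flow defines a diffeomorphism $z\mapsto\hat z$ from $U$ onto a neighbourhood $\hat U$ of $z_0$. Taking $U$ small, we may assume that it extends past the boundary of $U$. The forms $\sigma,\eta$ are a smooth coframe on the closure of $U$. From now on, constants may depend on $U$.

Call a non-zero tangent vector at $z\in U$ *stable* if the forward orbit of $z$ visits $\Pi$ infinitely often, and the transported vector has $Q\le0$ at each visit.

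**Lemma 4.3.** *There are constants $K$ and $\lambda<1$ such that every stable vector at every $z\in U$ satisfies $1/K\le-\eta/\sigma\le K$. At each later visit to $\Pi$, it satisfies $|Q|\le\lambda^2|Q(z)|$.*

*Proof.* By Lemma 4.2(2), $|\sigma|\le2|\sigma(z)|$ on the first block. At the first collision, $\sigma$ jumps by $\eta$ times an atom of $C$. This atom has mass at least $1/K$, because $P$ is bounded. So $|\eta|\le K|\sigma(z)|$ at that collision. By Lemma 3.1(1), $J$ and $D$ have bounded mass on a flight. Hence $|\eta|\le K|\sigma(z)|$ all the way back to $z$.

It follows that $|\sigma|\ge|\sigma(z)|/2$ on an initial time interval of fixed length, on which $dJ/dt\ge1/K$. By Lemma 4.2(1), at any later visit to $\Pi$,

$$0\ge Q\ge Q(z)+\sigma(z)^2/K .$$

Together with $|Q(z)|\le K\sigma(z)^2$, this gives both assertions. ∎

**Lemma 4.4.** *The Lyapunov exponents of $F$ are non-zero almost everywhere.*

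*Proof.* Let $z\in U$ return to $U$ with positive frequency, as almost every $z$ does. Consider the directions at $z$ that have $Q\le0$ at the $j$-th visit to $\Pi$. By Lemma 4.2(1), these form a decreasing sequence of non-empty compact sets. So $z$ has a stable vector.

By Lemma 4.3, the image of this vector at the $j$-th return to $U$ has length at most a constant times $\lambda^j$. Thus one exponent at $\hat z$ is negative. The other is positive, since $F$ preserves area. Finally, countably many of the sets $\hat U$ cover $\Sigma$. ∎

Statements (P1)–(P3) are now available. A *stable arc* at $z\in U$ is a compact arc $\gamma\subset U$ through $z$ such that, for some $j$, the map $F^j$ is defined on $\hat\gamma$ and carries it into $W^s(F^j\hat z)$. Unstable arcs are defined by reversing time.

For almost every $z$, all tangent vectors of a stable arc at $z$ are stable. Indeed, at late returns of $\hat z$ to a fixed compact subset of $\hat U$, the image of the whole arc lies in $\hat U$ and its tangent vectors are exponentially small. So $Q$ tends to $0$ along a sequence of visits to $\Pi$, and it is non-decreasing from one visit to the next.

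Measure the length of a stable arc by $\int|Q|^{1/2}$. By Lemma 4.3, this is comparable to its euclidean length. Let $U'$ be a concentric disc of half the radius. Choose $\ell_0>0$ so that stable arcs of length at most $\ell_0$ that start in $U'$ stay in a compact subset of $U$.

**Lemma 4.5.** *Almost every $z\in U'$ has a stable arc that extends to length $\ell_0/2$ on both sides of $z$.*

*Proof.* Let $\ell(z)$ be the supremum of those $\ell\le\ell_0$ such that some stable arc at $z$ extends to length $\ell$ on both sides. By (P1), $\ell(z)>0$ almost everywhere. Let $z'$ be the first return of $z$ to $U'$, so that $\hat z'=F^N\hat z$ for some $N\ge1$. I claim that

$$\ell(z)\ge\min\{\ell_0,\ \ell(z')/\lambda\}.\tag{12}$$

Take one side of a stable arc at $z'$ and pull it back by $F^N$, starting from $z'$. This produces a growing stable arc $\gamma$ at $z$. By Lemma 4.3, pulling back multiplies lengths by at least $1/\lambda$. So (12) holds if the process can be continued until either the arc at $z'$ is used up or $\gamma$ has length $\ell_0$.

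If the process stops earlier, then $\gamma$ has finite length and converges to a point $z_*\in U$. It suffices to show that $F^N$ is defined at $\hat z_*$, for $F^N$ is then a local diffeomorphism there and $\gamma$ extends.

Consider a tangent vector of $\gamma$. By Lemma 4.2(2), its values $|\sigma_\pm|$ at the $j$-th collision are at most $2^j$ times its initial value $|\sigma|$. By (6), the velocity at the $j$-th collision has finite total variation along $\gamma$, and so it is bounded. Lemma 3.1(2) and induction on $j$ show that the orbit of $z_*$ has a $j$-th collision for every $j$. This proves (12).

In particular $\ell(z)\ge\ell(z')$. The first-return map to $U'$ preserves a finite measure equivalent to area, so $\ell(z)=\ell(z')$ almost everywhere. By (12), this forces $\ell=\ell_0$ almost everywhere. ∎

**Theorem 4.1.** *There is a $\kappa_0>0$ such that, if $0<\kappa<\kappa_0$ and $V$ is $\kappa$-admissible, then the system (1) with $\varepsilon=T=1$ is hyperbolic and ergodic.*

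*Proof.* Fix $j\ge1$ and a continuous, compactly supported function $f$ on $\Sigma$. Let $f^\pm$ be its Birkhoff averages under $F^{\pm j}$, regarded as functions on $U$. Then $f^+$ is constant on stable arcs and $f^-$ is constant on unstable arcs. Let $\Omega\subset U'$ be the set of full measure on which $f^+=f^-$ and on which Lemma 4.5 and its time reversal hold.

By Lemma 4.3, stable arcs have $\eta/\sigma\in[-K,-1/K]$. By reversibility, unstable arcs have $\eta/\sigma\in[1/K,K]$. Near the centre of $U$, their tangents therefore lie in two fixed, disjoint, closed cones. So the centre has a neighbourhood $U''$ such that, for any two points of $U''\cap\Omega$, the stable arc of one crosses the unstable arc of the other transversally.

Property (P2) passes to these arcs. This is because they fall into countably many families, each of which is carried into local manifolds by a single power of $F$. In particular, for almost all $z_1,z_2\in U''$, almost every point of their unstable arcs lies in $\Omega$. Stable holonomy maps a subset of positive length of the first arc onto a subset of positive length of the second. Hence some stable arc joins a point of $\Omega$ on the first to a point of $\Omega$ on the second, and $f^-(z_1)=f^-(z_2)$.

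Thus $f^\pm$ is almost everywhere constant near $z_0$. Since $z_0$ was arbitrary, it is almost everywhere constant on each of the two components of $\Sigma$. It follows that every $F^j$-invariant set is, modulo null sets, a union of components.

If a component were $F^j$-invariant, then its image under $F$ would be too, and so this image would be a component. But the image of each component meets both components in open sets. A flight that starts with $\xi=0$ and small $|p|$ returns to the same wall, while a flight through $x=v=0$ with $u\ne0$ joins opposite walls. Therefore $F^j$ is ergodic for every $j$, and $F$ is Bernoulli by (P3).

By Lemma 3.1(2), the flow is a suspension over $F$ modulo a null set. So it is ergodic. Its entropy is positive by Abramov's formula. ∎

## 5. Examples

This section proves Theorem 1.1 and Corollary 1.1. Put $\alpha_0=\operatorname{arccot}\kappa_0$, fix $\alpha\in(\alpha_0,\pi/2)$, and let $\kappa=\cot\alpha$.

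### 5.1. The logarithmic cosine

If $V(q)=T\ln\cos(\varepsilon q)$ on $|\varepsilon q|\le\alpha$, then the normalization (2) gives $\psi=\cos q$ on $[-\alpha,\alpha]$. Here $\psi''+\psi=0$, so the potential is $\kappa$-admissible. Theorem 4.1 gives Theorem 1.1(1).

### 5.2. An open set of potentials

For $0<a<\kappa^3$, let $\psi_a=(1+a)\cos q-a$. This function is positive on $[-\alpha,\alpha]$, has a non-degenerate maximum at $0$, and satisfies $\psi_a''+\psi_a=-a$. So $\ln\psi_a$ satisfies all the inequalities of Definition 2.1 strictly.

Undo the normalization (2). Then perturb the potential slightly in $C^2$, and perturb $\varepsilon$ and $T$ slightly. The new normalized potential has a critical point near $0$. Translate this point to $0$ and subtract the critical value, which does not change the dynamics. The strict inequalities persist, so the result is $\kappa$-admissible and Theorem 4.1 applies.

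Since $\psi_a\to\cos q$ as $a\to0$, and polynomials are $C^2$-dense, this proves Theorem 1.1(2).

### 5.3. A fixed potential

Let $V=\ln\cos q$ on $[-\alpha,\alpha]$. The normalization (2) gives $\psi=(\cos\sqrt Mq)^{1/T}$ on $|q|\le\alpha/\sqrt M$, and

$$\frac{\psi''+\psi}{\psi}=1-\frac MT-\frac MT\Big(1-\frac1T\Big)\tan^2\!\big(\sqrt Mq\big).$$

The right-hand side is non-positive when $1\le T\le M$, and it tends uniformly to $0$ as $T,M\to1$. In the same limit, $\cot(\alpha/\sqrt M)\to\kappa$. So the potential is $\kappa$-admissible for $1\le T\le M\le1+\delta$, provided that $\delta$ is small. This proves Theorem 1.1(3).

### 5.4. A periodic potential

The system of Corollary 1.1 is a factor of its lift to the circle of twice the length, so it suffices to prove that the lift is ergodic. The longer circle has two corners. Folding it at these corners exhibits the lift as a two-sheeted cover of the system in §5.1, once the null set of states with $p=0$ at a corner is removed.

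Stable and unstable arcs lift to this cover. The proof of Theorem 4.1 therefore shows that an invariant function is almost everywhere constant on each of the four half-planes of states that leave a corner in a given direction. Short flights connect the two half-planes at the same corner, and flights over the maximum of $V$ connect the two corners. So the four constants agree. This proves Corollary 1.1.
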